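\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\al}{\alpha}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\EXT}{EXT}
\DeclareMathOperator{\Ind}{Ind}
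\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Reflection functors on quiver Hecke algebras via a Soergel functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Lusztig's braid symmetries are categorified by
monoidal equivalences between categories of modules over quiver Hecke algebras,
in every symmetrizable type. Both categories are compared with a category of
modules carrying a factorization of a polynomial, and the reflection exchanges
the two factors. The Kashiwara--Kim--Oh--Park equivalence of localized
categories is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quiver Hecke algebras} $R$ of \cite{KL09,KL11,R08} categorify the
negative half $U_q^-(\mathfrak g)$ of the quantum group of a symmetrizable
Kac--Moody algebra. For each vertex $i$, Lusztig's braid symmetry \cite{Lu93}
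restricts to an isomorphism between two subalgebras of $U_q^-(\mathfrak g)$.
They correspond to the monoidal categories
\[
(R\gmod)_i=\{M\mid e(i,*)M=0\},\qquad {}_i(R\gmod)=\{M\mid e(*,i)M=0\}
\]
of finite-dimensional graded modules. A \emph{reflection functor} is a monoidal
equivalence between these categories that induces the braid symmetry.

In symmetric type and characteristic zero, such functors were found
geometrically by Kato \cite{Kato14,Kato20}; see also McNamara \cite{McN}. In
finite type, an equivalence of localized categories was obtained in \cite{refl}.
The general case was settled independently in two papers.
Kashiwara, Kim, Oh and Park \cite{KKOP} adjoin a vertex $i_\pm$, form
localizations $\sA_\pm$ of the enlarged module categories, and construct
Schur--Weyl duality functors $\Psi_{\pm,\mp}$ from affinizations and R-matrices.
They then show that these functors restrict to the categories above. Murata
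\cite{Mur} constructs actions of a parabolic $2$-quantum group on both
categories by a diagrammatic verification of its relations. He also proves the
braid relations, which we do not consider.

In this paper, we reprove the main results of \cite{KKOP}, with no restriction
on the type, the field or the parameters of $R$:
\begin{enumerate}[(A)]
\item There is a graded monoidal equivalence
$\sS\colon(R\gmod)_i\to{}_i(R\gmod)$ inducing the braid symmetry
(Theorems \ref{th:equiv}, \ref{th:monoidal} and \ref{th:K};
cf.\ \cite[Theorems 6.1 and 6.3]{KKOP}).
\item The functors $\Psi_{\pm,\mp}$ induce mutually quasi-inverse monoidal
equivalences between $\sA_-$ and $\sA_+$, which extend $\sS^{\pm1}$
(Theorem \ref{th:loc}; cf.\ \cite[Theorem 4.11]{KKOP}).
\end{enumerate}
The proof of (A) needs no R-matrices, localizations or $2$-categories, and
there are no relations to verify. Statement (B) is then deduced from (A).

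\medskip
We now describe the method. Write a weight as $\gamma+n\al_i$, with $\al_i$
absent from $\gamma$. The strands of $\gamma$ determine a monic central
polynomial $\pp(u)$ of degree $N=-\ang{h_i,\gamma}$. For $M\in(R\gmod)_i$, take
the part of $M$ in which all strands of color $i$ stand on the right, and remove
the nil-Hecke multiplicity. The result is an $R(\gamma)$-module $\V M$ on which
\[
\pp(u)=X(u)\,Y(u),
\]
where $X(u)=\prod(u-x_k)$ is the product over the $n$ strands of color $i$. The
mirror construction $\V'$ on ${}_i(R\gmod)$ produces the same kind of object,
with $Y$ coming from the strands of color $i$. Since $\deg Y=N-n$, exchanging
the two factors acts on weights by $s_i$.

Both $\V$ and $\V'$ are monoidal. The key point is that they are fully faithful
on projective objects, which follows from a short induction
(Proposition \ref{prop:ext}). A second induction shows that the two classes of
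projective objects have the same image, and this gives $\sS$. Naturality and
associativity of the monoidal structure are inherited from $\V$ and $\V'$.

The strategy is that of Soergel's functor $\V$ and his Struktursatz \cite{So}.
Related comparisons for Webster's tensor product algebras appear in
\cite{Web,KS}. The exchange of $X$ and $Y$ is an algebraic form of the duality
of Grassmannians behind the geometric reflection functors.
Proposition \ref{prop:F} is essentially due to Vera \cite{Vera}, following
Kang--Kashiwara \cite{KK}; we include a short proof. The projective modules
$P(\nu)$, and the principle that reflection turns induction into restriction,
occur in both \cite{KKOP} and \cite{Mur}. An induction on weights is also used
for monoidality in \cite{Mur}. No result of \cite{KKOP,Mur,Vera} is used in our
proofs.

Section \ref{sec:prel} collects standard facts. Section \ref{sec:proj} treats
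projective objects, and Section \ref{sec:V} the functor $\V$. We prove (A) in
Section \ref{sec:refl} and (B) in Section \ref{sec:loc}.

\begin{convention}
Modules are graded, and $q$ is the grading shift. $\HOM$ and $\EXT$ denote the
direct sums over all shifts. We write $\simeq$ for an isomorphism of degree $0$
and $\approx$ for an isomorphism up to a shift. An $R(\beta)$-module is said to
have \emph{weight} $\beta$. A polynomial is \emph{quasi-monic} if it is a
non-zero scalar multiple of a monic one.
\end{convention}

\section{Preliminaries}\label{sec:prel}

\subsection{Quiver Hecke algebras}
Fix a field $\kk$ and a symmetrizable Cartan datum indexed by $I$. Put
$d_k=(\al_k,\al_k)/2$ and $q_k=q^{d_k}$. Fix polynomials
$Q_{j,k}(u,v)=Q_{k,j}(v,u)$ with $Q_{k,k}=0$. For $j\ne k$, we require that
$Q_{j,k}$ be homogeneous of degree $-2(\al_j,\al_k)$, where $\deg u=2d_j$ and
$\deg v=2d_k$, and quasi-monic of degree $-\ang{h_j,\al_k}$ in $u$.

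For $\beta$ of height $\ell$, the algebra $R(\beta)$ is generated by orthogonal
idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^\ell$ of
weight $\beta$, and by $x_1,\dots,x_\ell,\tau_1,\dots,\tau_{\ell-1}$. The $x_k$
commute with each other and with the $e(\nu)$. Moreover
$\tau_ke(\nu)=e(s_k\nu)\tau_k$, $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$, and
\begin{align*}
\tau_k^2e(\nu)&=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
 &=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)
 &=\delta_{\nu_k,\nu_{k+2}}
 \frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}
 {x_k-x_{k+2}}e(\nu).
\end{align*}
The degrees of $x_ke(\nu)$ and $\tau_ke(\nu)$ are $2d_{\nu_k}$ and
$-(\al_{\nu_k},\al_{\nu_{k+1}})$. We call $\nu_k$ the \emph{color} of the
$k$-th strand.

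We write $e(\beta_1,\dots,\beta_r)$ for the sum of the $e(\nu)$ such that $\nu$
is a concatenation of words of weights $\beta_1,\dots,\beta_r$. Here $k$ may
stand for $\al_k$, and $*$ for the remaining weight. The convolution product is
$M_1\circ M_2=\Ind_{\beta_1,\beta_2}(M_1\otimes M_2)$. Let
$\ang k_z=R(\al_k)=\kk[z]$ and $\ang k=\ang k_z/z\ang k_z$. Set
\[
E_kM=e(*,k)M,\qquad E'_kM=e(k,*)M.
\]
These are $R(\beta-\al_k)[z]$-modules, with $z$ acting by $x_\ell$ and $x_1$
respectively.

The \emph{mirror} automorphism reverses words and sends
$x_k\mapsto x_{\ell+1-k}$, $\tau_k\mapsto-\tau_{\ell-k}$. It reverses
convolution products. A prime will indicate the mirror image of a construction.

\subsection{Standard facts}
See \cite{KL09,KL11,R08} for (P1) and (P2), and \cite[\S1.3]{KKK} for (P3).

\smallskip\noindent
(P1) \emph{Basis theorem and Mackey filtration.} The elements
$\tau_wx_1^{a_1}\cdots x_\ell^{a_\ell}e(\nu)$ form a basis of $R(\beta)$.
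Polynomials that are symmetric in the strands of each color are central. The
product $\circ$ is exact, and a restriction of $M_1\circ M_2$ has a natural
filtration whose layers are induced from restrictions of $M_1$ and $M_2$. In
particular, up to shifts there is a $z$-linear exact sequence
\begin{equation}\label{eq:mackey}
0\to E_k'M_1\circ M_2\to E_k'(M_1\circ M_2)\xrightarrow{\ \pi'\ }
M_1\circ E_k'M_2\to0 .
\end{equation}
Here $\pi'(\tau_1\cdots\tau_{\ell_1}(v_1\boxtimes v_2))=v_1\boxtimes v_2$ for
$v_2\in E'_kM_2$, where $\ell_1$ is the height of $M_1$.

\smallskip\noindent
(P2) \emph{Nil-Hecke algebras.} Let $\mathrm{Pol}_n=\kk[x_1,\dots,x_n]$, and let
$\mathrm{Sym}_n$ be its symmetric part. Then $R(n\al_k)$ is the algebra of
$\mathrm{Sym}_n$-linear endomorphisms of $\mathrm{Pol}_n$, with the $\tau_l$
acting as divided differences. The functor $U\mapsto\tau_{w_0}U$ is an
equivalence onto $\mathrm{Sym}_n$-modules, and
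$U\simeq\mathrm{Pol}_n\otimes_{\mathrm{Sym}_n}\tau_{w_0}U$ by multiplication.

\smallskip\noindent
(P3) \emph{Intertwiners.} Let $\varphi_ke(\nu)$ be
$(\tau_k(x_k-x_{k+1})+1)e(\nu)$ if $\nu_k=\nu_{k+1}$, and $\tau_ke(\nu)$
otherwise. Then $\varphi_ke(\nu)=e(s_k\nu)\varphi_k$,
$\varphi_kx_l=x_{s_k(l)}\varphi_k$, and
$\varphi_k^2e(\nu)=(Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})+\delta_{\nu_k,\nu_{k+1}})e(\nu)$.

\smallskip\noindent
(P4) \emph{Second adjunction} \cite[Theorem 2.2]{LV}. For all modules and all
$k\ge0$, naturally,
\[
\EXT^k(L,M_1\circ M_2)\approx\EXT^k(\Res_{\beta_2,\beta_1}L,\;M_2\otimes M_1).
\]
We recall why this holds in our generality. Let $w$ run over the shortest coset
representatives in $M_1\circ M_2=\bigoplus_w\tau_w(M_1\otimes M_2)$, and let
$w_1$ be the longest of them. The projection onto the top Mackey layer
$M_2\otimes M_1$ gives a map from $M_1\circ M_2$ to the module coinduced from
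$M_2\otimes M_1$. Evaluate the latter on the basis $\tau_{w_1w^{-1}}$. The
matrix of our map is then unitriangular with respect to length, so the map is
bijective. As restriction and coinduction are exact, (P4) follows.

\smallskip
Finally, suppose that a homogeneous central element $f$ of a graded ring kills
$K$ and is injective on $W$. The long exact sequence for multiplication by $f$
on $W$ gives
\begin{equation}\label{eq:rees}
\HOM(K,W)=0,\qquad \EXT^1(K,W)\approx\HOM(K,W/fW).
\end{equation}

\section{Projective objects of $\sC$}\label{sec:proj}

Fix $i\in I$. Put $J=I\setminus\{i\}$, $c_j=-\ang{h_i,\al_j}$, $E=E_i$ and
$E'=E'_i$. We write weights as $\beta=\gamma+n\al_i$ with $\gamma$ supported on
$J$, and set
\[
N=-\ang{h_i,\gamma},\qquad n'=N-n,\qquad e=e(\gamma,n\al_i).
\]
Thus $s_i\beta=\gamma+n'\al_i$. For $j\in J$, let $p_j(u,v)$ be the scalar
multiple of $Q_{i,j}(u,v)$ that is monic in $u$. The polynomial
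\[
\pp(u)=\sum_\nu\ \prod_{k:\ \nu_k\ne i}p_{\nu_k}(u,x_k)\,e(\nu)
\]
is monic of degree $N$, and its coefficients are central.

Let $\sC$ be the category of all graded modules $M$ with $E'M=0$, that is, of
modules over the algebras $\overline R(\beta)=R(\beta)/R(\beta)e(i,*)R(\beta)$.
It is closed under subquotients, extensions, $\circ$ and the $E_k$. Let $\sP$ be
its subcategory of finitely generated projective objects. The mirror images are
$\sC'$ and $\sP'$. The finite-dimensional objects of $\sC$ and $\sC'$ form
$(R\gmod)_i$ and ${}_i(R\gmod)$.

\subsection{The functors $E$ and $F$}
For $M\in\sC$, let $FM$ be the largest quotient of $M\circ\ang i_z$ that lies in
$\sC$. Then $F$ is left adjoint to $E$ on $\sC$.

\begin{lem}\label{lem:p}
If $L\in\sC$, then $\pp(z)$ kills $EL$.
\end{lem}

\begin{proof}
We have $\varphi_1\cdots\varphi_{\ell-1}EL\subset E'L=0$. By (P3),
$\varphi_{\ell-1}\cdots\varphi_1\varphi_1\cdots\varphi_{\ell-1}e(*,i)$ is a
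non-zero scalar multiple of $\pp(x_\ell)e(*,i)$.
\end{proof}

\begin{prop}\label{prop:F}
For $M\in\sC$ of weight $\beta$, there is a natural exact sequence
\begin{equation}\label{eq:ses}
0\to q_i^{\,n'-n}\ang i_z\circ M\xrightarrow{\ r\ }M\circ\ang i_z\to FM\to0 .
\end{equation}
The functor $F$ is exact, and up to a shift it is also right adjoint to $E$.
\end{prop}

\begin{proof}
Since $E'M=0$, \eqref{eq:mackey} identifies both $E'(\ang i_z\circ M)$ and
$E'(M\circ\ang i_z)$ with $M[z]$. The latter is shifted by
$-(\al_i,\beta)=d_i(n'-n)$. Adjunction gives a map $r$ such that $E'(r)$ is
bijective, so the kernel and cokernel of $r$ lie in $\sC$. The source of $r$ is
generated by its $e(i,*)$-part. Hence the cokernel is $FM$.

For $L\in\sC$, (P4) gives
\[
\EXT^k(L,M\circ\ang i_z)=0,\qquad
\EXT^k(L,\ang i_z\circ M)\approx\EXT^k_{R(\beta)[z]}(EL,M[z]).
\]
By Lemma \ref{lem:p}, we may apply \eqref{eq:rees} with $f=\pp(z)$. Taking $k=0$
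and $L=\Ker r$ shows that $r$ is injective. The snake lemma then shows that $F$
is exact. Finally,
\begin{align*}
\HOM(L,FM)&\approx\EXT^1(L,\ang i_z\circ M)\\
&\approx\HOM_{R(\beta)[z]}(EL,M[z]/\pp(z))\approx\HOM_{R(\beta)}(EL,M).
\end{align*}
The last map takes the coefficient of $z^{N-1}$. It is bijective because $\pp$
is monic of degree $N$.
\end{proof}

For a word $\nu$, define $P(\nu)\in\sC$ by
\[
P(\varnothing)=\one,\qquad P(\nu j)=P(\nu)\circ\ang j_z\quad(j\in J),\qquad
P(\nu i)=FP(\nu).
\]
By adjunction, $\HOM(P(\nu),M)\simeq e(\nu)M$ for $M\in\sC$. Hence $\sP$
consists of the summands of finite direct sums of shifts of the $P(\nu)$.

\begin{cor}\label{cor:stable}
The category $\sP$ is stable under $F$, $E$ and $-\circ\ang j_z$ $(j\in J)$.
\end{cor}

\begin{proof}
Only $E$ needs an argument. It has an exact right adjoint, and it preserves
finite generation by Lemma \ref{lem:p}.
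\end{proof}

\subsection{Negligible modules}
Call an $R(\beta)$-module $L$ \emph{negligible} if $eL=0$. Call it
\emph{torsion-free} if it has no non-zero negligible submodule.

\begin{prop}\label{prop:ext}
If $P\in\sP$ and $L\in\sC$ is negligible, then $\HOM(L,P)=\EXT^1(L,P)=0$.
\end{prop}

\begin{proof}
We may take $P=P(\nu)$, and we use induction on the length of $\nu$. The empty
word is trivial. If $P=FP_0$, the two groups agree up to a shift with those for
$(EL,P_0)$, because $(E,F)$ is an adjoint pair of exact functors. They vanish
since $EL$ is negligible.

Let $P=P_0\circ\ang j_z$. Put $S=R(\beta-\al_j)$ and $K=E'_jL$. By (P4),
\[
\EXT^k(L,P)\approx\EXT^k_{S[z]}(K,P_0[z]).
\]
The $S$-module $K$ is negligible, although it need not lie in $\sC$. By
induction $P_0$ is torsion-free, so
\begin{equation}\label{eq:star}
\text{every $S$-linear map from a negligible module to a sum of shifts of $P_0$
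is zero.}
\end{equation}
This settles $k=0$. For $k=1$, we treat separately the $S[z]$-modules
$K_1=Se(i,*)K$ and $K_2=K/K_1$.

The module $K_2$ lies in $\sC$. As a graded $S$-module, $P_0[z]$ is a product of
shifts of $P_0$, since $P_0$ is bounded below. By induction, any extension of
$K_2$ by $P_0[z]$ therefore splits over $S$. The commutator of a splitting with
$z$ is an $S$-linear map $K_2\to P_0[z]$, which vanishes by \eqref{eq:star}. So
the extension splits over $S[z]$.

On $e(i,*)K=e(j,i,*)L$ we have $\tau_1=0$, and hence $Q_{j,i}(x_1,x_2)=0$. Thus
$K_1$ is killed by the central element
$f=\sum_\nu\prod_{k:\nu_k=i}Q_{i,j}(x_k,z)e(\nu)$ of $S[z]$, which is
quasi-monic in $z$. By \eqref{eq:rees},
\[
\EXT^1_{S[z]}(K_1,P_0[z])\approx\HOM_{S[z]}(K_1,P_0[z]/f).
\]
This vanishes by \eqref{eq:star}, since $P_0[z]/f$ is a finite sum of shifts of
$P_0$ over $S$.
\end{proof}

\begin{cor}\label{cor:ff}
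For $M\in\sC$ and $P\in\sP$, we have $\HOM(M,P)\simeq\HOM_{eRe}(eM,eP)$.
\end{cor}

\begin{proof}
The map $\overline Re\otimes_{e\overline Re}eM\to M$ has negligible kernel and
cokernel. Apply $\HOM(-,P)$.
\end{proof}

\section{The functor $\V$}\label{sec:V}

\subsection{Construction}
Consider pairs $(V,X)$, where $V$ is a graded $R(\gamma)$-module with $\gamma$
supported on $J$, and $X(u)=u^n+t_1u^{n-1}+\dots+t_n$ for commuting
endomorphisms $t_k$ of $V$ of degree $2kd_i$. Morphisms are module maps
commuting with the $t_k$. We give such a pair the weight $\gamma+n\al_i$. The
pairs form a monoidal category under
\begin{equation}\label{eq:product}
(V_1,X_1)\star(V_2,X_2)=\bigl(q_i^{\,n_1n_2'}\,V_1\circ V_2,\ X_1X_2\bigr).
\end{equation}
Let $\sB$ be the full monoidal subcategory on which $X(u)$ divides $\pp(u)$. We
write its objects as triples $(V,X,Y)$ with $XY=\pp$, so that $\deg Y=n'$.
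Define endofunctors of $\sB$ by
\begin{align*}
\mathsf F(V,X,Y)&=\bigl(V[z]/Y(z),\ X(u)(u-z),\ Y(u)/(u-z)\bigr),\\
\mathsf E(V,X,Y)&=\bigl(V[z]/X(z),\ X(u)/(u-z),\ Y(u)(u-z)\bigr).
\end{align*}

By (P1), $eR(\beta)e=R(\gamma)\otimes R(n\al_i)$. For any $R(\beta)$-module $M$,
put
\[
\V M=q_i^{\,n(n-1)/2}\,\tau_{w_0}eM,\qquad X(u)=\prod_{k>\ell-n}(u-x_k),
\]
where $\tau_{w_0}\in R(n\al_i)$. By (P2), the functor $\V$ is exact, its kernel
consists of the negligible modules, and morphisms $\V M_1\to\V M_2$ are the same
as $eRe$-linear maps $eM_1\to eM_2$. In particular:
\begin{equation}\label{eq:faithful}
\parbox{0.8\textwidth}{$\V$ is injective on morphisms into a torsion-free
module, and it is fully faithful on $\sP$ (Corollary \ref{cor:ff}).}
\end{equation}

\begin{prop}\label{prop:V}\leavevmode
\begin{enumerate}[\rm(i)]
\item $\V$ is a monoidal functor on the category of all graded $R$-modules.
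\item For any module $M$, the map $z^kv\mapsto x_\ell^kv$ gives
$\V M[z]/X(z)\approx\V EM$.
\item $\V$ maps $\sC$ to $\sB$. On $\sC$ we have $\V E\approx\mathsf E\V$ and
$\V F\simeq q_i^{-n}\,\mathsf F\V$. The last isomorphism is induced by
$\V(M\circ\ang i_z)\simeq\V M\star\V\ang i_z$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $v_k\in\V M_k$, put
\begin{equation}\label{eq:mu}
\mu(v_1\boxtimes v_2)=\tau_\sigma(v_1\boxtimes v_2)\in M_1\circ M_2,
\end{equation}
where $\sigma$ carries the $n_1$ strands of color $i$ in $v_1$ to the far right,
across all strands of $v_2$. Write $\sigma=\sigma_2\sigma_1$, where $\sigma_1$
crosses the strands of $\gamma_2$ and $\sigma_2$ crosses those of color $i$. The
Mackey filtration of $e(M_1\circ M_2)$ has a single layer, which is induced from
$eM_1\otimes eM_2$ by means of $\tau_{\sigma_1}$. For a module $U$ over
$R(n_1\al_i)\otimes R(n_2\al_i)$, the relations $\tau_{w_0}\tau_k=0$ give
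\[
\tau_{w_0}\Ind U=\tau_{w_0}\otimes U
=\tau_{\sigma_2}\otimes(\tau_{w_0}\otimes\tau_{w_0})U .
\]
Hence $\mu$ extends to a bijection $\V M_1\circ\V M_2\to\V(M_1\circ M_2)$ under
which $X=X_1X_2$. The element $\tau_\sigma$ has degree $d_in_1(N_2-2n_2)$, and
the shifts in the definition of $\V$ contribute $d_in_1n_2$. The total is
$d_in_1n_2'$, as in \eqref{eq:product}.

For three factors, the two iterates of $\mu$ are given by two reduced words for
the same permutation. Any three strands that cross pairwise have colors
$(i,i,k)$ in their initial order. For these colors the braid relation has no
correction term. So $\mu$ is associative.

(ii) Let $n>0$. By (P2), $\V EM$ is obtained from $\V M$ by extending scalars
from $\mathrm{Sym}_n$ to $\mathrm{Sym}_{n-1}[x_n]=\mathrm{Sym}_n[z]/X(z)$. For
$n=0$ both sides vanish.

(iii) Let $M\in\sC$. By (ii) and Lemma \ref{lem:p}, $\pp(z)$ kills
$\V M[z]/X(z)$. So the remainder of $\pp$ modulo $X$ is zero on $\V M$. Thus
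$\V M\in\sB$ and $\V EM\approx\mathsf E\V M$.

By (i), $\V FM$ is a quotient of $\V(M\circ\ang i_z)\simeq q_i^{-n}\V M[z]$. On
this quotient $X(u)(u-z)$ divides $X(u)Y(u)$, so $Y(z)=0$. We obtain a natural
surjection $q_i^{-n}\mathsf F\V M\to\V FM$. To see that it is bijective, we may
assume that $M$ is finitely generated. Since
$\V(\ang i_z\circ M)\simeq q_i^{n'}\V M[z]$, the sequence \eqref{eq:ses} gives
\[
\dim_q\V FM=q_i^{-n}(1-q_i^{2n'})\dim_q\V M[z]=q_i^{-n}\dim_q\mathsf F\V M.
\qedhere
\]
\end{proof}

For $M\in\sC'$ of weight $\gamma+n'\al_i$, the mirror construction gives
$\V'M=q_i^{n'(n'-1)/2}\tau_{w_0}e(n'\al_i,\gamma)M$. We regard it as an object
of $\sB$ by setting
\[
Y(u)=\prod_{k\le n'}(u-x_k),\qquad X=\pp/Y .
\]
The exponent $n_1n_2'$ in \eqref{eq:product} is unchanged if we reverse the
factors and exchange $n$ with $n'$. Hence $\V'\colon\sC'\to\sB$ is monoidal for
the \emph{same} product $\star$. Its structure map $\mu'$ is given by
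\eqref{eq:mu}, with $\sigma$ now carrying the strands of color $i$ in $v_2$ to
the far left. (We drop the sign produced by the mirror automorphism, which is
bimultiplicative in the weights.) The mirror image of
Proposition \ref{prop:V} reads
\begin{equation}\label{eq:mirror}
\V'E'\approx\mathsf F\V',\qquad \V'F'\approx\mathsf E\V'.
\end{equation}

\subsection{Rank two}

\begin{lem}\label{lem:rank2}
Let $j\in J$.
\begin{enumerate}[\rm(i)]
\item In weight $\al_j+m\al_i$, the category $\sC$ is zero if $m>c_j$. If
$0\le m\le c_j$, it has one simple object $\ang{j\,i^m}$ up to shift, normalized
by $\V\ang{j\,i^m}=\kk$.
\item There is $M_j\in\sP$ with $\V M_j\simeq(\kk[z],p_j(u,z),1)$.
\item If $P\in\sP$, then $M_j\circ P\in\sP$.
\end{enumerate}
\end{lem}

\begin{proof}
In these weights only the word $j\,i^m$ occurs, so $M=eM$. Hence $\V$ is fully
faithful and preserves simplicity there. The projective generator
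$P(j\,i^m)$ is sent to a shift of $\mathsf F^m(\kk[z],1,p_j)$. This is a free
$\kk[z]$-module, and it is non-zero exactly when $m\le c_j$. A simple graded
module over $\kk[z]\otimes\mathrm{Sym}_m$ is a shift of $\kk$, which proves (i).
For $m=c_j$ we have $X=p_j$, so we get a sum of shifts of $(\kk[z],p_j,1)$. This
proves (ii).

Let $L\in\sC$. By (i), $e(\al_j+c_j\al_i,\al_i,*)L=0$. Therefore
$\Res_{\al_j+c_j\al_i,\beta}L$ is a module over
$\overline R(\al_j+c_j\al_i)\otimes\overline R(\beta)$. Over this algebra
$M_j\otimes P$ is projective. So $\HOM(M_j\circ P,-)$ is exact on $\sC$.
\end{proof}

The module $\ang{j\,i^m}$ is the usual self-dual simple module. We denote the
mirror images by $\ang{i^mj}$ and $M'_j$. Then
\begin{equation}\label{eq:Mj}
\V\ang j_z\simeq(\kk[z],1,p_j)\simeq\V'M_j',\qquad \sP'\circ M'_j\subset\sP'.
\end{equation}

\section{The reflection functor}\label{sec:refl}

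\subsection{The equivalence}

\begin{thm}\label{th:equiv}
There is a $\kk$-linear equivalence $\sS\colon\sC\to\sC'$, commuting with $q$,
together with an isomorphism $\V'\sS\simeq\V$. It sends weight $\beta$ to weight
$s_i\beta$, and it restricts to an equivalence $(R\gmod)_i\to{}_i(R\gmod)$.
\end{thm}

\begin{proof}
By \eqref{eq:faithful}, $\V$ and $\V'$ identify $\sP$ and $\sP'$ with full
subcategories of $\sB$ that are closed under shifts, sums and summands. We claim
that these coincide. Suppose that $\V P\simeq\V'P'$ with $P\in\sP$ and
$P'\in\sP'$. By Proposition \ref{prop:V}, \eqref{eq:mirror} and \eqref{eq:Mj},
\[
\V(P\circ\ang j_z)\simeq\V'(P'\circ M'_j),\qquad
\V FP\approx\mathsf F\V P\approx\V'E'P'.
\]
The modules $P'\circ M'_j$ and $E'P'$ lie in $\sP'$, by \eqref{eq:Mj} and the
mirror image of Corollary \ref{cor:stable}. By induction, every $\V P(\nu)$ lies
in $\V'(\sP')$. The opposite inclusion follows by symmetry.

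We obtain an equivalence $\sP\to\sP'$. By Morita theory it extends to
$\sS\colon\sC\to\sC'$, and $\V'\sS\simeq\V$ extends by exactness. The
finite-dimensional modules are the objects of finite length, so they are
preserved.
\end{proof}

Note that $\sS$ preserves negligible and torsion-free modules, these notions
being mirrored on $\sC'$. It also commutes with the central polynomials in the
strands with colors in $J$, as one checks on $\sP$ using \eqref{eq:faithful}.

\subsection{Monoidality}

\begin{lem}\label{lem:tf}
Any product of objects of $\sP$ is torsion-free. The same holds for $\sP'$.
\end{lem}

\begin{proof}
It suffices to show that $P\circ M$ is torsion-free when $P\in\sP$ and $M$ is
torsion-free. Let $\beta_1,\beta_2$ be the weights of $P$ and $M$, and let $L$
be negligible. By (P4), we must show that the image $W$ of any homomorphism
$\Res_{\beta_2,\beta_1}L\to M\otimes P$ is zero.

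Cross the two middle blocks of $e(\gamma_2,n_2\al_i,\gamma_1,n_1\al_i)L$, and
cross them back. This passes through $eL=0$. So the space is killed by
$\Delta=\prod Q_{i,\nu_l}(x_k,x_l)$, where $k$ runs over the second block and
$l$ over the third.

On the other hand, $\V P$ is a projective $R(\gamma_1)$-module, because
$\mathsf F$ and $-\star\V\ang j_z$ preserve this property. By (P1) and (P2),
each summand $e(\nu)eP$ is therefore free over the polynomial ring in the $x_l$.
Each factor of $\Delta$ is quasi-monic in one of these variables, so $\Delta$ is
injective on $eM\otimes eP$. Hence $(e\otimes e)W=0$. Since $M$ is torsion-free,
$(1\otimes e)W=0$. Since $P$ is torsion-free, $W=0$.
\end{proof}

\begin{thm}\label{th:monoidal}
The equivalence $\sS$ is monoidal.
\end{thm}

\begin{proof}
The monoidal structures of $\V$ and $\V'$ give natural isomorphisms
\[
\theta_{M_1,M_2}\colon\V'\sS(M_1\circ M_2)\simeq\V M_1\star\V M_2
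\simeq\V'(\sS M_1\circ\sS M_2),
\]
which satisfy the associativity and unit constraints. It suffices to lift
$\theta_{P,P(\nu)}$ to an isomorphism
$\sS(P\circ P(\nu))\simeq\sS P\circ\sS P(\nu)$ for all $P\in\sP$ and all $\nu$.
Indeed, by Lemma \ref{lem:tf} and \eqref{eq:faithful}, such lifts are unique,
natural and associative. They pass to sums and summands, and then to all modules
by taking projective presentations.

For $M\in\sP$, full faithfulness gives natural isomorphisms
\begin{equation}\label{eq:two}
\sS(M\circ\ang j_z)\simeq\sS M\circ\sS\ang j_z,\qquad \sS FM\approx E'\sS M,
\end{equation}
because all four modules lie in $\sP'$. The first lifts $\theta$. The second
lifts the identification of both sides with $\mathsf F\V M$, and it commutes
with $z$. By exactness, \eqref{eq:two} extends to all $M\in\sC$ with the same
properties.

We now use induction on $\nu$, the empty word being trivial. Suppose that
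$\theta_{P,P_0}$ lifts. Then $\theta_{P,\,P_0\circ\ang j_z}$ lifts, by the first
isomorphism in \eqref{eq:two} and the associativity of $\theta$.

For $FP_0$, the second isomorphism in \eqref{eq:two} and the induction
hypothesis give
\[
G:=\sS F(P\circ P_0)\approx E'(\sS P\circ\sS P_0).
\]
This module has two quotient maps,
\[
\sS(\pi)\colon G\to\sS(P\circ FP_0),\qquad
\pi'\colon G\to\sS P\circ E'\sS P_0\approx\sS P\circ\sS FP_0 .
\]
Here $\pi$ is induced by the identity of $P\circ P_0\circ\ang i_z$, and $\pi'$
is the map in \eqref{eq:mackey}. Write $\V P=(V,X,Y)$ and
$\V P_0=(V_0,X_0,Y_0)$. We claim that $\V'$ turns both maps into the projection
\[
\mathsf F(V\star V_0)\approx(V\circ V_0)[z]/Y(z)Y_0(z)\longrightarrow
(V\circ V_0)[z]/Y_0(z)\approx V\star\mathsf FV_0 .
\]
For $\pi$ this follows from Proposition \ref{prop:V}(iii) and the associativity
of $\mu$. For $\pi'$ we may assume $\deg Y_0>0$, since otherwise the target is
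zero. The element $\tau_\sigma$ defining $\mu'$ factors as
$\tau_{\bar\sigma}\cdot\tau_1\cdots\tau_{\ell_1}$. Here
$\tau_1\cdots\tau_{\ell_1}$ moves the first strand of the second factor, and
$\tau_{\bar\sigma}$ defines $\mu'$ for the pair $(\sS P,E'\sS P_0)$. By
\eqref{eq:mackey}, $\pi'$ sends $\mu'(v\boxtimes v_0)$ to
$\mu'(v\boxtimes v_0)$ for that pair. These vectors generate
$\mathsf F(V\star V_0)$ over $R(\gamma)[z]$, so the claim follows.

Thus the kernel of each quotient map has negligible image under the other. Both
quotients are torsion-free by Lemma \ref{lem:tf}, so the kernels coincide. The
resulting isomorphism between the quotients lifts $\theta_{P,FP_0}$. In
particular it has degree $0$.
\end{proof}

\subsection{Grothendieck rings}
Let $\ch M=\sum_\nu\dim_q(e(\nu)M)\,\nu$. The character is multiplicative for
the quantum shuffle product. By \cite{KL09,KL11}, sending $f_k$ to
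$\ch\ang k_z$ identifies $U_q^-(\mathfrak g)$ with
$\mathbb Q(q)\otimes K(R\gmod)$, viewed as a space of characters. Put
\[
f_{j,m}=\sum_{r+s=m}(-1)^rq_i^{\,r(c_j-m+1)}f_i^{(r)}f_jf_i^{(s)}
\qquad(j\in J,\ 0\le m\le c_j),
\]
and define $f'_{j,m}$ by reversing the products. We use the following facts from
\cite[\S38.1]{Lu93}, with $v=q^{-1}$. The $f_{j,m}$ generate the subalgebra
$U[i]$ of elements whose characters involve no word beginning with $i$. The
$f'_{j,m}$ generate its mirror image $U[i]'$. The braid symmetry is the algebra
isomorphism $U[i]\to U[i]'$ with $f_{j,m}\mapsto f'_{j,c_j-m}$.

\begin{thm}\label{th:K}
The subrings $K((R\gmod)_i)$ and $K({}_i(R\gmod))$ span $U[i]$ and $U[i]'$, and
$\sS$ induces the braid symmetry.
\end{thm}

\begin{proof}
We have $[m+1]_if_{j,m+1}=f_{j,m}f_i-q_i^{c_j-2m}f_if_{j,m}$. So \eqref{eq:ses}
gives $\ch F^m\ang j_z=[m]_i!\,f_{j,m}$. By Lemma \ref{lem:rank2}, this
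character also equals $\dim_q(\V F^m\ang j_z)\ch\ang{j\,i^m}$. Computing the
dimension by Proposition \ref{prop:V}(iii), we find
\[
f_{j,m}=\frac1{1-q_j^2}\prod_{k=1}^m\frac{1-q_i^{2(c_j+1-k)}}{1-q_i^{2k}}
\ \ch\ang{j\,i^m}.
\]
The same formula relates $f'_{j,m}$ and $\ang{i^mj}$. This proves the first
assertion. The coefficient is invariant under $m\mapsto c_j-m$. Moreover
$\sS\ang{j\,i^m}\simeq\ang{i^{c_j-m}j}$, since $\V'$ sends both to $\kk$. So the
algebra homomorphism induced by $\sS$ sends $f_{j,m}$ to $f'_{j,c_j-m}$.
\end{proof}

This completes the proof of (A).

\section{Extension to $\sA_\pm$}\label{sec:loc}

We deduce (B) by applying (A) to the diagram in which both new vertices are
present.

\subsection{The localized categories}
Adjoin vertices $a=i_+$ and $b=i_-$, each joined only to $i$, by a simple edge.
Put $Q_{a,i}(u,v)=Q_{b,i}(u,v)=u-v$, and let the other new polynomials $Q_{k,l}$
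with $k\ne l$ be $1$. Let $R_+$, $R_-$ and $\widetilde R$ be the quiver Hecke
algebras for $I\sqcup\{a\}$, $I\sqcup\{b\}$ and $I\sqcup\{a,b\}$. We write a
weight as $\gamma+n\al_i+m_a\al_a+m_b\al_b$ with $\gamma$ supported on $J$. We
keep $N=-\ang{h_i,\gamma}$, so that now $n'=N+m_a+m_b-n$. In a bilinear
expression, subscripts $1$ and $2$ indicate the argument.

Call a functor $\Phi$ \emph{$\omega$-monoidal}, for a bilinear form $\omega$, if
it has coherent isomorphisms
$\Phi(M_1\circ M_2)\simeq q^{\omega(\beta_1,\beta_2)}\Phi M_1\circ\Phi M_2$.
Such a functor becomes monoidal when the product on its source is twisted by
$q^{-\omega}$. The gradings on $R_\pm\gmod$ used in \cite{KKOP} arise from the
standard ones by shifting $e(\nu)M$ by
$\sum_{k<l}\rho_\pm(\al_{\nu_k},\al_{\nu_l})$, where
\[
\rho_-=d_i(n-N)_1(m_b)_2,\qquad \rho_+=d_i(m_a)_1(n-N)_2 .
\]
This regrading is a $\rho_\pm$-monoidal equivalence. We use these gradings for
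$R_\pm$ and the standard one for $\widetilde R$.

Let $C_+=\ang{i\,a}$ and $C_-=\ang{b\,i}$. They carry non-degenerate braidings
$C_+\circ M\to M\circ C_+$ and $M\circ C_-\to C_-\circ M$ of degree $0$. Let
$Q_\pm\colon R_\pm\gmod\to\sA_\pm$ be the corresponding localizations. We use
the following published facts and their mirror images.

\smallskip\noindent
(L1) \cite[\S2]{loc} Let $C$ be an object of a graded abelian monoidal category
with exact product. Suppose given a multiplicative braiding
$C\circ M\to M\circ C$, of degree linear in the weight of $M$, which is a
non-zero scalar for $M=C$. There is an exact monoidal functor $Q$ that is
universal for making $C$ and the braiding invertible. The objects of its target
are the $QM\circ C^{-l}$. Each morphism $QM\to QM'$ is represented by a map
$C^l\circ M\to M'\circ C^l$ for some $l$.

\smallskip\noindent
(L2) \cite[\S2]{KP} Let $L$ be simple of weight $\beta$, and let $C$ be one of
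$\ang k$, $\ang{i\,a}$, $\ang{b\,i}$. Then $\HOM(C\circ L,L\circ C)$ is spanned
by one map, whose image is the simple head of $C\circ L$. Its degree is denoted
by $\Lambda(C,L)$, and $\Lambda(L,C)$ is defined likewise. In the standard
grading, $\Lambda(\ang k,L)=2d_k\varepsilon_k(L)-(\al_k,\beta)$, where
$\varepsilon_k(L)=\max\{m\mid e(m\al_k,*)L\ne0\}$ \cite[Corollary 3.8]{strata}.

\smallskip\noindent
(L3) \cite[Proposition 4.8]{loc} For simple $L$, we have $Q_+L\ne0$ if and only
if $\Lambda(C_+,L)=0$, and $Q_-L\ne0$ if and only if $\Lambda(L,C_-)=0$.

\smallskip
In particular $Q_+$ kills no simple $R$-module, since the map in (L2) is then
the plain crossing, which has degree $0$. Nor does it kill a simple module
supported on $\{i,a\}$, since the braiding is invertible on $\ang i$ and
$\ang a$. The same holds for $Q_-$, with $b$ in place of $a$.

\subsection{Comparison with $\widetilde R$}
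For $k=a,b$, let $Y_k(u)$ be the central polynomial $\prod(u-x_l)$, taken over
the strands of color $k$. Let $\sT\subset(\widetilde R\gmod)_i$ be the full
subcategory on which
\[
Y_a(u)Y_b(u)=u^{m_a+m_b}.
\]
It is monoidal, is closed under subquotients, and contains all simple objects.
The reflection functor $\sS$ for $\widetilde R$ commutes with $Y_a$ and $Y_b$,
so it maps $\sT$ onto its mirror image.

Define $\Phi_-\colon\sT\to R_-\gmod$ by applying the functor $\V'$ for the
vertex $a$, forgetting the polynomial, and regrading. Define
$\Phi_+\colon\sT\to R_+\gmod$ by applying $\sS$, then the functor $\V$ for the
vertex $b$, forgetting the polynomial, and regrading. Put
$\Upsilon_\pm=Q_\pm\Phi_\pm$. By Proposition \ref{prop:V}(i) and
Theorem \ref{th:monoidal}, these functors are exact and $\omega_\pm$-monoidal,
where
\begin{equation}\label{eq:omega}
\begin{aligned}
\omega_-&=d_i\bigl[(n-m_a)_1(m_a)_2+(n-N)_1(m_b)_2\bigr],\\
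\omega_+&=d_i\bigl[(m_b)_1(n'-m_b)_2+(m_a)_1(n'-N)_2\bigr].
\end{aligned}
\end{equation}
Put $A=\ang a$ and $B=\ang{b\,i}$. Then $\sS A=\ang{i\,a}$ and $\sS B=\ang b$,
and we have the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
M&A&B&\ang{a\,i}&\ang b&\ang j\\ \hline
\Phi_-M&\one&C_-&\ang i&\ang b&\ang j\\
\Phi_+M&C_+&\one&\ang a&\ang i&\ang{i^{c_j}j}
\end{array}
\end{equation}

\begin{lem}\label{lem:lift}
In each weight, $\Phi_-$ induces a fully faithful functor on $\sT/\Ker\Phi_-$.
Let $M\in R_-(\beta)\gmod$ and $m\ge0$. Suppose that $Y(u)=u^{m+m_b}/Y_b(u)$
acts on $M$ as a polynomial, and that $Y(x_1)e(i,*)M=0$; both conditions hold
for $m\gg0$. Then $M\simeq\Phi_-\widetilde M$ for some $\widetilde M\in\sT$ of
weight $\beta+m\al_a$. The mirror statements hold for $\Phi_+$.
\end{lem}

\begin{proof}
Put $\epsilon=e(m\al_a,*)$. Multiplication by the idempotent $\epsilon$ is fully
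faithful on the quotient by its kernel. By (P2), it records an $R_-$-module
together with the polynomial $Y_a$. On $\sT$ we have $Y_a=Y$, whose coefficients
are central in $R_-$. So forgetting $Y_a$ does not change the morphisms.

The two conditions hold for $m\gg0$ because elements of large degree kill $M$.
Given them, let $\mathrm{Sym}_m$ act on $M$ through $Y$. Then
$W=\mathrm{Pol}_m\otimes_{\mathrm{Sym}_m}M$ is a module over
$\epsilon\widetilde R\epsilon=R(m\al_a)\otimes R_-(\beta)$. Let $\widetilde M$
be the largest quotient of $\Ind W$ killed by $e(i,*)$. It lies in $\sT$. By the
basis theorem, the ideal $\epsilon\widetilde Re(i,*)\widetilde R\epsilon$ of
$\epsilon\widetilde R\epsilon$ is generated by
\[
\tau_m\cdots\tau_1\tau_1\cdots\tau_m\,e(m\al_a,i,*)
=\pm Y_a(x_{m+1})\,e(m\al_a,i,*).
\]
This element kills $W$, so $\epsilon\widetilde M=W$.
\end{proof}

\begin{lem}\label{lem:ker}
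The functors $\Upsilon_-$ and $\Upsilon_+$ have the same kernel.
\end{lem}

\begin{proof}
Let $L\in\sT$ be simple of weight $\beta$. We have $\Phi_-L\ne0$ if and only if
$\varepsilon_a(L)=m_a$. By (L2), this says that $\Lambda(A,L)$ equals a certain
linear form in $\beta$. Suppose that it holds. Then $\Phi_-L$ is simple. The
head of $L\circ B$ contains $L\otimes B$ in its restriction, so $\Phi_-$ does
not kill it. Hence $\Phi_-$ sends the non-zero map $L\circ B\to B\circ L$ to a
non-zero map, and $\Lambda(\Phi_-L,C_-)-\Lambda(L,B)$ is linear in $\beta$. By
(L3), there are linear forms $\phi_-,\psi_-$ such that
\[
\Upsilon_-L\ne0\iff \Lambda(A,L)=\phi_-(\beta)\ \text{ and }\
\Lambda(L,B)=\psi_-(\beta).
\]
The graded monoidal equivalence $\sS$ preserves $\Lambda$. So the mirror
argument gives the same criterion for $\Upsilon_+$, with linear forms
$\phi_+,\psi_+$. The modules in \eqref{eq:table} survive under both functors,
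and their weights span the root lattice. Thus $\phi_+=\phi_-$ and
$\psi_+=\psi_-$.
\end{proof}

Let $\overline\sT$ be the Serre quotient of $\sT$ by this common kernel. It is
monoidal, and $\Upsilon_\pm$ are exact and faithful on it. Since $\Phi_-A=\one$,
Lemma \ref{lem:lift} lifts the isomorphisms
$\Phi_-(A\circ M)\approx\Phi_-(M\circ A)$ to a central structure on $A$ in
$\sT/\Ker\Phi_-$, and hence in $\overline\sT$. In the same way, $\Phi_+B=\one$
makes $B$ central in $\overline\sT$. The self-braiding of $A\circ B$ is a
scalar, because $\Upsilon_-(A\circ B)$ is invertible.

Let $\sD$ be the localization of $\overline\sT$ at $A\circ B$. In it both $A$
and $B$ are invertible. By (L1), $\Upsilon_\pm$ extend to $\omega_\pm$-monoidal
functors $\sD\to\sA_\pm$. Let $\sD^0$ be the monoidal subcategory of $\sD$ in
the weights with $m_a+m_b=0$.

\begin{prop}\label{prop:D}
The functors $\Upsilon_\pm\colon\sD^0\to\sA_\pm$ are equivalences.
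\end{prop}

\begin{proof}
By symmetry we treat $\Upsilon_-$, which is a bijection on weights. After
multiplying by a power of $A\circ B$, it suffices to check full faithfulness on
objects $M,M'\in\sT$ of equal weight. Faithfulness is inherited from
$\overline\sT$.

Let $f\colon\Upsilon_-M\to\Upsilon_-M'$. By (L1), the product of $f$ with the
identity of some $C_-^l$ equals $Q_-(g')^{-1}Q_-(g)$, where up to shifts
\[
\Phi_-(M\circ B^l)\xrightarrow{\ g\ }\Phi_-(B^l\circ M')
\xleftarrow{\ g'\ }\Phi_-(M'\circ B^l)
\]
and $g'$ is the braiding. By Lemma \ref{lem:lift}, $g$ and $g'$ come from
morphisms of $\overline\sT$. The second of these is invertible, since
$\Upsilon_-$ is exact and faithful. As $B$ is invertible in $\sD$, the morphism
$f$ lifts to $\sD$.

Finally, $Q_-M\circ C_-^{-l}$ is the image of a shift of
$\widetilde M\circ B^{-l}\circ A^k$ for every $k\in\mathbb Z$. One value of $k$
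puts this object in $\sD^0$.
\end{proof}

On $\sD^0$, \eqref{eq:omega} gives
$\omega_+-\omega_-=d_i[N_1(m_b)_2+(m_b)_1N_2]$. Therefore
\[
\sG=q_i^{-m_b(N+2)}\,\Upsilon_+\Upsilon_-^{-1}\colon\sA_-\longrightarrow\sA_+
\]
is a graded monoidal equivalence, with no twist.

\subsection{Schur--Weyl duality functors}
We recall the definition of $\Psi_{+,-}$ from \cite[\S4]{KKOP}. It is attached
to pro-objects $\widetilde K_k$ of $\sA_+$, for $k\in I\sqcup\{b\}$, each with
an endomorphism $z$. For $j\in J$, $\widetilde K_j=Q_+M'_j$ is the affinization
of $\ang{i^{c_j}j}$. The other two are shifts of the right dual of
$Q_+\ang i_z$ and of the left dual of $Q_+\ang a_z$. Explicitly
(cf.\ \cite[Theorem 4.12]{loc}), they are the limits of
\begin{equation}\label{eq:K}
\widetilde K_i/z^s\approx Q_+(E'_iC_+^s)\circ C_+^{-s},\qquad
\widetilde K_b/z^s\approx Q_+(E_aC_+^s)\circ C_+^{-s},
\end{equation}
the shifts being $q_i$ and $q_i^{-1}$ for $s=1$.

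Then $\Psi_{+,-}$ is the unique right exact monoidal functor that sends
$\ang k_z$ to $\widetilde K_k$ and the intertwiners to renormalized R-matrices
\cite[Proposition 7.6]{refl}. The latter are the morphisms
$\widetilde K_k\circ\widetilde K_l\to\widetilde K_l\circ\widetilde K_k$, linear
in both variables $z$, that remain non-zero when these variables are set to $0$.
They are unique up to scalars. As in \cite[Remark 4.10]{KKOP}, the next
statement refers to a suitable choice of these scalars. The functor $\Psi_{-,+}$
is the mirror image.

\begin{thm}\label{th:loc}
The graded monoidal equivalence $\sG\colon\sA_-\to\sA_+$ satisfies
\[
\sG Q_-\simeq\Psi_{+,-},\qquad \sG^{-1}Q_+\simeq\Psi_{-,+},\qquad
\sG Q_-\simeq Q_+\sS\ \text{ on }(R\gmod)_i .
\]
\end{thm}

\begin{proof}
Let $M\in\sT$ have weight $\beta$, and put $m=m_a+m_b$. Then
$M\circ A^{-m}\in\sD^0$, so
\begin{equation}\label{eq:G}
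\sG Q_-\Phi_-M\approx Q_+\Phi_+M\circ C_+^{-m},
\end{equation}
naturally in $M$. There is no shift when $m=0$. This gives the third
isomorphism. It also gives $\sG Q_-\ang j_z\simeq\widetilde K_j$, because
$\sS\ang j_z\simeq M'_j$.

If $m=1$ and $N=0$, then $\omega_-(\beta-\al_a,\al_a)=d_i(n+m_b)$ and
$\omega_+(\beta-\al_a,\al_a)=0$. So the shift in \eqref{eq:G} is $q_i^{n-m_b}$.
Omitting $Q_\pm$, we obtain from \eqref{eq:table}
\begin{equation}\label{eq:values}
\sG\ang i\simeq q_i\ang a\circ C_+^{-1},\qquad
\sG\ang b\simeq q_i^{-1}\ang i\circ C_+^{-1},\qquad \sG C_-\simeq C_+^{-1}.
\end{equation}
These are the shifts required in \eqref{eq:K}.

Next take $M=F(A^s)$. By Proposition \ref{prop:V}(iii),
$\Phi_-M\approx\ang i_z/z^s$. By \eqref{eq:two}, $\Phi_+M\approx E'_iC_+^s$.
Both isomorphisms commute with $z$. So \eqref{eq:G} gives
$\sG Q_-(\ang i_z/z^s)\simeq\widetilde K_i/z^s$.

By Lemma \ref{lem:lift}, there is $M$ of weight $\al_b+(s-1)\al_a$ with
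$\Phi_-M=\ang b_z/z^s$. We claim that $\Phi_+M\approx E_aC_+^s$. Apply the
functor $\V'$ for the vertex $i$ to both modules. For the first, use
$\V'\sS\simeq\V$. For the second, use $\V'C_+^s\approx A^s$ and
Proposition \ref{prop:V}(ii) for the vertex $a$. In both cases we get the
$R((s-1)\al_a)$-module that corresponds under (P2) to $\kk[z]/z^s$ with
$Y_a=u^s/(u-z)$, equipped with $Y=u^s$. All composition factors of both modules
are shifts of the simple module $\ang i\circ C_+^{s-1}$, which $\V'$ does not
kill. On modules with this property $\V'$ is fully faithful, and the claim
follows. The isomorphism commutes with $z$, which is a coefficient of $Y_a$.
Thus $\sG Q_-(\ang b_z/z^s)\simeq\widetilde K_b/z^s$.

The spaces of morphisms are finite-dimensional, so by the Mittag-Leffler
argument these isomorphisms can be chosen compatibly in $s$. Hence the exact
monoidal functor $\sG Q_-$ sends each $\ang k_z$ to $\widetilde K_k$. Each
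intertwiner is either invertible, or specializes to a non-zero map between
modules supported on $I$ or on $\{i,b\}$. So its specialization survives under
$\sG Q_-$, and its image is a renormalized R-matrix. This proves
$\sG Q_-\simeq\Psi_{+,-}$.

The mirror argument applies to $\sG^{-1}$. The required shifts follow by
inverting \eqref{eq:values}, which gives
$\sG^{-1}\ang i\simeq q_i\ang b\circ C_-^{-1}$ and
$\sG^{-1}\ang a\simeq q_i^{-1}\ang i\circ C_-^{-1}$.
\end{proof}

\end{document}
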